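\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{prob}{Problem}
\newtheorem*{ans}{Answer}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Exh}{Exh}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Op}{{\mathscr O}}
\newcommand{\Pow}{{\mathscr P}}
\newcommand{\inv}{^{-1}}

\title[Covers of ideal clones]{Covers of ideal clones and the third problem of Cz\'edli and Heindorf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal $K$ on a countably infinite set determines the clone $\C_K$ of those operations which send powers of sets in $K$ to sets in $K$. Goldstern and Pinsker proved that $\C_J$ covers $\C_I$ for two specific ideals $I$ and $J$. We describe the upper covers of every ideal clone, and characterize the ideals which can take the place of $I$ in their theorem. We then solve the third problem of Cz\'edli and Heindorf in the negative: the clone of the summable ideal has no upper cover at all. Finally, we show that the finite intervals consisting of ideal clones are, up to isomorphism, exactly the finite distributive lattices.
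\end{abstract}

\maketitle

\section{Ideal clones and their covers}

Throughout, $X$ is a countably infinite set and $\Op$ is the set of its finitary operations. The \emph{clones} on $X$ are the subsets of $\Op$ that include the projections and are closed under composition. They form a complete lattice $\Cl(X)$, for which we refer to \cite{GPsurvey}. The clone generated by $\F\subseteq\Op$ is denoted by $\langle\F\rangle$. A clone $\D$ \emph{covers} $\C$, or is an \emph{upper cover} of $\C$, iff $\C\subsetneq\D$ and no clone lies strictly between them. The clones covered by $\Op$ are called \emph{precomplete}.

An ideal $K$ of subsets of $X$ gives rise to the \emph{ideal clone} $\C_K$. An $m$-ary operation $f$ belongs to it iff $f[A^m]\in K$ for all $A\in K$. Goldstern and Shelah \cite{GS02} used the clones of prime ideals to produce many precomplete clones. Cz\'edli and Heindorf \cite{CH01} took up the general case and posed three problems. The first was solved by Beiglb\"ock, Goldstern, Heindorf and Pinsker \cite{BGHP}, who showed that every proper ideal clone lies below a precomplete one. The second was solved by Goldstern and Pinsker \cite{GP}, whose theorem is recalled below.

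Some further coverings are known. By \cite{BGHP}, every ideal clone has a \emph{lower} cover which is an ideal clone, and by \cite{GPS} the clone of the density zero ideal is precomplete. The third problem of \cite{CH01} concerns \emph{upper} covers. It is recorded as open in \cite{GP}, and we know of no later solution.

All our ideals contain the finite sets and at least one infinite set. We admit the power set $\Pow(X)$, whose clone is $\Op$. This convention loses no ideal clone above one of ours, since the clone of an excluded ideal either equals $\Op$ or omits a constant operation.

\section{The questions and their answers}

Whenever the following notation is used, $X=\omega\times\omega$. \emph{Line $n$} is the set $\omega\times\{n\}$. For $x=(i,n)$ put $\ell(x)=n$ and $\|x\|=i+n$. For $A\subseteq X$, let $w_A(n)$ be the number of points of $A$ in line $n$; the \emph{width} of $A$ is $\sup_n w_A(n)$. Let
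\[
 I=\{A: A\text{ has finite width}\},\qquad
 J=\{A: w_A(n)\text{ is finite for all }n\}.
\]
The theorem of \cite{GP} says that $\C_J$ covers $\C_I$. It suggests a general question.

\begin{prob}
When does one ideal clone cover another? In particular, for which ideals $K$ does $\C_J$ cover $\C_K$?
\end{prob}

The answer is phrased in terms of the following notion.

\begin{defn}
Let $K$ be an ideal and $R\subseteq X^{m+1}$, where $m\geq 0$. Maps $h_1,\dots,h_k:R\to X$ \emph{control} $R$ (over $K$) iff every $S\subseteq R$ satisfies the following: if the first $m$ projections of $S$ and the sets $h_1[S],\dots,h_k[S]$ belong to $K$, then so does the last projection of $S$. A nonempty set $C\subseteq X$ \emph{controls} $R$ iff finitely many maps from $R$ into $C$ do.

We write $\C_K[C]$ for the clone generated by $\C_K$ and all operations with range in $C$.
\end{defn}

We apply this to subsets of $X$ (the case $m=0$) and to operations, which we identify with their graphs. For an operation, the $h_j$ are regarded as operations of the same arity. Control of sets is a version of the Kat\v etov order (see \cite{Hru}) in which several maps are allowed.

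\begin{thm}\label{thm.covers}
Let $K$ and $L$ be ideals, and let control be understood over $K$.
\begin{enumerate}
\item The upper covers of $\C_K$ are exactly the clones $\C_K[C]$, where $C\notin K$ and every $D\notin K$ which is controlled by $C$ also controls $C$.
\item $\C_L$ covers $\C_K$ iff $K\subsetneq L$ and every $C\in L\setminus K$ controls all operations in $\C_L$, but no set outside $L$.
\end{enumerate}
\end{thm}

For $L=J$ we can be much more explicit. Given a strictly increasing $\pi:\omega\to\omega$, let $R_\pi$ be the set of all $(x,y,z)\in X^3$ with
\[
 \ell(x)\leq\pi(\ell(z)),\qquad \ell(y)\leq\pi(\|x\|),\qquad
 \|z\|\leq\pi\bigl(\max\{\ell(z),\|x\|,\|y\|\}\bigr).
\]
A \emph{width ideal} is an ideal $W$ with $I\subseteq W\subseteq J$ such that $A\in W$ and $w_B\leq w_A$ imply $B\in W$. A set $T\subseteq\omega$ is \emph{full} for $W$ iff $W$ contains every $B\in J$ with $\ell[B]\subseteq T$. Topological terms refer to $\Pow(X)$ with the product topology.

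\begin{thm}\label{thm.J}
Let $K$ be any ideal on $\omega\times\omega$, and let $W\neq J$ be a width ideal.
\begin{enumerate}
\item $\C_J$ covers $\C_K$ iff $K\subsetneq J$, every infinite member of $J$ has an infinite subset in $K$, and every $C\in J\setminus K$ controls all relations $R_\pi$ over $K$.
\item $\C_J$ covers $\C_W$ iff either $W=I$, or for every $C\in J\setminus W$ there are $h_1,\dots,h_k:\omega\to C$ such that each $T\subseteq\omega$ with $h_1[T],\dots,h_k[T]\in W$ is full.
\item The second alternative in \textup{(2)} holds for some Borel width ideal, but for no $F_\sigma$ width ideal.
\end{enumerate}
\end{thm}

The case $W=I$ is the theorem of \cite{GP}; it will follow from (1) by a short count. By (3), $I$ is the only $F_\sigma$ width ideal for which that theorem holds.

We come to the third problem of \cite{CH01}, in which the improper clone $\Op$ is of course excluded.

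\begin{prob}
Does every ideal clone have an upper cover which is an ideal clone?
\end{prob}

\begin{ans}
No. The clone of the summable ideal $\{A\subseteq\{1,2,\dots\}:\sum_{n\in A}1/n<\infty\}$ has no upper cover whatsoever.
\end{ans}

This is an instance of a dichotomy. Recall that $K$ is a \emph{P-ideal} iff for any $A_0,A_1,\ldots\in K$ there is $A\in K$ such that all $A_n\setminus A$ are finite.

\begin{thm}\label{thm.none}
\leavevmode
\begin{enumerate}
\item Let $K\neq\Pow(X)$ be an $F_\sigma$ P-ideal. If $K$ is generated by the finite sets and one further set, then $\C_K$ is precomplete. In all other cases $\C_K$ has no upper cover.
\item Let $W$ be a width ideal of the form $\{A: w_A\leq F_r\text{ for some }r\}$, where $F_1,F_2,\ldots:\omega\to\omega$. Then $\C_W$ has an upper cover iff $W=I$.
\end{enumerate}
\end{thm}

The precomplete case of (1) is known from \cite{BGHP}. By (2), the covering of \cite{GP} disappears as soon as bounded width is replaced by, say, linear or polynomial growth of $w_A$.

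A covering of ideal clones is a two-element interval consisting of ideal clones. Our last theorem treats longer intervals of this kind.

\begin{thm}\label{thm.intervals}
Let $L$ be any ideal.
\begin{enumerate}
\item If an interval $[\C_K,\C_L]$ of $\Cl(X)$ consists of ideal clones, then it is distributive.
\item Let $P$ be a nonempty countable partial order with no infinite antichain and no infinite descending chain. Then there is an ideal $K$ such that $[\C_K,\C_L]$ consists of ideal clones and is isomorphic to the lattice of up-sets of $P$.
\end{enumerate}
In particular, a finite lattice is isomorphic to such an interval iff it is distributive.
\end{thm}

For one-element $P$, part (2) is the result of \cite{BGHP} on lower covers. For $P=\omega$ and $L=\Pow(X)$, the clones properly containing $\C_K$ form an infinite descending chain of ideal clones. So the third problem also has a negative answer if covers are taken within the partial order of ideal clones.

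We do not determine which infinite distributive lattices occur in Theorem~\ref{thm.intervals}. Also, outside the class of width ideals, Theorem~\ref{thm.J} gives a test and not a list of the ideals which pass it.

\section{The proofs}

The four theorems are proved in four parts. Part~1 translates generation over $\C_K$ into control. Part~2 reduces all operations in $\C_J$ to the relations $R_\pi$. Part~3 constructs sets which control less than a given set, and Part~4 prescribes control by means of ultrafilters.

We fix a point $o\in X$, with $o=(0,0)$ if $X=\omega\times\omega$. The following facts are used without further comment.

\begin{fact}\label{fact.basic}
Let $K$ and $L$ be ideals and $\emptyset\neq C\subseteq X$.
\begin{enumerate}
\item All operations with range in $C$ belong to $\C_L$ iff $C\in L$. Hence $\C_K\subseteq\C_L$ implies $K\subseteq L$.
\item If some infinite $C_0\subseteq C$ has no infinite subset in $K$, then $C$ controls every subset of $X$.
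\end{enumerate}
\end{fact}
\begin{proof}
For (1), note that an infinite member of $L$ can be mapped onto $C$. For (2), use an injection into $C_0$.
\end{proof}

\subsection*{Part 1: Generating operations by controlling them}

In this part $K$ is a fixed ideal. The operation $Q$ in the next proof is taken from \cite{GP}, and item (e) is the factorization used in \cite{CH01,BGHP} to test precompleteness.

\begin{lem}\label{lem.control}
Let $C,D\subseteq X$ be nonempty.
\begin{itemize}
\item[(a)] If $h_1,\dots,h_k$ control an operation $g$, then $g\in\langle\C_K\cup\{h_1,\dots,h_k\}\rangle$.
\item[(b)] $\C_K[C]$ is the set of operations controlled by $C$.
\item[(c)] $\C_K[D]\subseteq\C_K[C]$ iff $C$ controls $D$. In particular, control of sets is transitive.
\item[(d)] $\C_K[C\cup D]=\C_K[C]\vee\C_K[D]$.
\item[(e)] If $C=f[A^m]$ with $f\in\Op$ and $A\in K$, then $\C_K[C]\subseteq\langle\C_K\cup\{f\}\rangle$.
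\end{itemize}
\end{lem}
\begin{proof}
(a) Let $g$ be $m$-ary. Put $Q(u,v)=g(u)$ if $v=(h_1(u),\dots,h_k(u))$, and $Q(u,v)=o$ otherwise. For $A\in K$ we have $Q[A^{m+k}]\subseteq g[S]\cup\{o\}$, where $S$ consists of the $u\in A^m$ with all $h_j(u)\in A$. Hence $Q\in\C_K$, and $g(u)=Q(u,h_1(u),\dots,h_k(u))$.

(b) One inclusion follows from (a). For the other, the operations in $\C_K$ are controlled by any maps, and an operation with range in $C$ controls itself. A composite $f(g_1,\dots,g_n)$ is controlled by maps controlling the $g_i$, together with the maps $h_j(g_1,\dots,g_n)$, where the $h_j$ control $f$.

(c) If the $h_j$ control $D$ and $g$ has range in $D$, then the $h_j\circ g$ control $g$. Conversely, take an injection $\beta$ from $D$ into a member of $K$, and $g:X\to D$ such that $g\circ\beta$ is the identity. If the $h_j$ control $g$, then the $h_j\circ\beta$ control $D$.

(d) Let $h$ have range in $C\cup D$. Let $h^C$ agree with $h$ wherever $h$ has its value in $C$, and be a fixed element of $C$ elsewhere; define $h^D$ likewise. Since $h[S]\subseteq h^C[S]\cup h^D[S]$ for all $S$, these two maps control $h$. Now apply (a).

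(e) Every operation with range in $C$ can be written as $f(s_1,\dots,s_m)$, where the $s_i$ have range in $A$ and hence lie in $\C_K$.
\end{proof}

\begin{lem}\label{lem.invariant}
Suppose that $K\subseteq L$ and that no nonempty member of $L$ controls a set outside $L$. Then $\C_K[C]\subseteq\C_L$ for all nonempty $C\in L$.
\end{lem}
\begin{proof}
It suffices to show $\C_K\subseteq\C_L$. Let $f\in\C_K$ be $m$-ary and $\emptyset\neq D\in L$. The components of a right inverse $f[D^m]\to D^m$ of $f$ control the set $f[D^m]$. So this set is in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.covers}]
If $C\notin K$, then $\C_K[C]\supsetneq\C_K$. By Lemma~\ref{lem.control}(e), every clone properly containing $\C_K$ contains some $\C_K[C]$ with $C\notin K$. So the upper covers of $\C_K$ are the minimal clones of this form, and (1) follows from Lemma~\ref{lem.control}(c).

Suppose $\C_L$ covers $\C_K$. Then $K\subsetneq L$, and $\C_K[C]=\C_L$ for all $C\in L\setminus K$. Thus $C$ controls all operations in $\C_L$. If $C$ controls a nonempty set $D$, then $\C_K[D]\subseteq\C_L$, so $D\in L$.

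Conversely, assume the condition in (2). Every member of $L$ is a subset of a member of $L\setminus K$, so Lemma~\ref{lem.invariant} applies. Together with Lemma~\ref{lem.control}(b) it gives $\C_K[C]=\C_L$ for all $C\in L\setminus K$. A clone $\D$ with $\C_K\subsetneq\D\subseteq\C_L$ contains one of these clones, by Lemma~\ref{lem.control}(e), and therefore equals $\C_L$.
\end{proof}

\subsection*{Part 2: The ideal clones covered by $\C_J$}

The heart of this part is the following reduction, which holds over every ideal $K$ on $\omega\times\omega$.

\begin{lem}\label{lem.reduction}
A nonempty set $C$ controls all operations in $\C_J$ iff it controls all relations $R_\pi$.
\end{lem}

To prove it, we bound the operations in $\C_J$. The bound is a uniform version of the boundedness lemma for ``thrifty'' functions in \cite{GP}, and it applies without any preliminary decomposition.

\begin{lem}\label{lem.bound}
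For every $m$-ary $g\in\C_J$ there is a strictly increasing $\pi:\omega\to\omega$ such that for all $t\in\omega$ and $u\in X^m$: if $\ell(g(u))\leq t$ and $\|g(u)\|>\pi(t)$, then some component $u_i$ satisfies $\ell(u_i)\leq\pi(t)$ and $\|u_i\|>t$.
\end{lem}
\begin{proof}
Fix $t$. If a number works as $\pi(t)$, then so does every larger one. Suppose none works. For each $p$ there is then $u^p$ with $\ell(g(u^p))\leq t$ and $\|g(u^p)\|>p$, each of whose components $x$ satisfies $\ell(x)>p$ or $\|x\|\leq t$. The components of all the $u^p$ form a set $D\in J$. But $g[D^m]$ has infinitely many points in the lines $0,\dots,t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.reduction}]
Reading the three inequalities which define $R_\pi$ in order, we see that
\begin{equation}\label{eq.J}
 \{z:(x,y,z)\in R_\pi\text{ for some }x,y\in A\}\in J\qquad\text{for all }A\in J.
\end{equation}
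Let $\beta$ be an injection of $X$ into a member of $K$. Put $g(x,y,\beta(z))=z$ for $(x,y,z)\in R_\pi$, and let $g$ be $o$ elsewhere. Then $g\in\C_J$ by \eqref{eq.J}. If the $h_j$ control $g$, then the maps $h_j(x,y,\beta(z))$ control $R_\pi$. This proves one direction.

For the other, let $g\in\C_J$ be $m$-ary, and take $\pi$ from Lemma~\ref{lem.bound}. Given $u\in X^m$, put $n=t_0=\ell(g(u))$ and define $y_r,t_r$ for $r=1,\dots,m$ as follows.
\begin{itemize}
\item If $\|g(u)\|>\pi(t_{r-1})$, let $y_r$ be a component of $u$ with $\ell(y_r)\leq\pi(t_{r-1})$ and $\|y_r\|>t_{r-1}$, and let $t_r=\|y_r\|$.
\item Otherwise let $y_r=o$ and $t_r=t_{r-1}$.
\end{itemize}
We have $\|g(u)\|\leq\pi(t_m)$. For otherwise the first case occurred at every step, and Lemma~\ref{lem.bound} would provide an $(m+1)$-st component of still larger norm. Let $z_r$ be the point of line $n$ with $\|z_r\|=t_r$. Then the $m+2$ triples
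\[
 (o,o,z_0),\qquad (z_{r-1},y_r,z_r)\quad(1\leq r\leq m),\qquad (z_m,o,g(u))
\]
belong to $R_\pi$. Regard them as functions of $u$, and compose each with the maps into $C$ which control $R_\pi$. This gives finitely many maps $X^m\to C$.

Suppose the projections of $S\subseteq X^m$ and its images under these maps lie in $K$. Then all $y_r[S]$ lie in $K$. Using the triples one after another, we find that $z_0[S],\dots,z_m[S]$ and finally $g[S]$ lie in $K$. So $C$ controls $g$.
\end{proof}

Call $K$ \emph{dense in $J$} iff $K\subseteq J$ and every infinite member of $J$ has an infinite subset in $K$. Width ideals are dense in $J$.

\begin{lem}\label{lem.thin}
Let $K$ be dense in $J$, and let $h_1,\dots,h_k$ map an infinite set $N$ into some $C\in J$. Then there is an infinite $S\subseteq N$ with all $h_j[S]\in K$. Consequently, no member of $J$ controls a set outside $J$.
\end{lem}
\begin{proof}
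Shrink $N$ once for each $j$. For the last sentence, let $N$ be an infinite part of a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.J}(1)]
If $\C_J$ covers $\C_K$, then by Theorem~\ref{thm.covers} we have $K\subsetneq J$, and no member of $J$ controls $X$. So $K$ is dense in $J$ by Fact~\ref{fact.basic}(2). The rest follows from Theorem~\ref{thm.covers}(2) and Lemmas~\ref{lem.reduction} and~\ref{lem.thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.J}(2)]
Let first $W=I$ and $C\in J\setminus I$. As in \cite{GP}, we code bounded choices by points of a single line. For each $p$ pick distinct points $c(p,0),\dots,c(p,p)$ of $C$ in a common line. Consider the three maps sending $(x,y,z)\in R_\pi$ to
\[
 c\bigl(\pi(\ell(z)),\ell(x)\bigr),\qquad
 c\bigl(\pi(\|x\|),\ell(y)\bigr),\qquad
 c\bigl(\pi(\max\{\ell(z),\|x\|,\|y\|\}),\|z\|\bigr).
\]
Suppose $x$, $y$ and these three values lie in a set of width $w$, and fix $\ell(z)$. There are at most $w$ possibilities for each of $\ell(x)$, $x$, $\ell(y)$, $y$, $\|z\|$, chosen in this order. So the possible $z$ form a set of width at most $w^5$. Hence $C$ controls $R_\pi$, and (1) applies.

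If the second alternative holds, then the maps $(x,y,z)\mapsto h_j(\ell(z))$ control $R_\pi$, by \eqref{eq.J} and the definition of fullness. Again (1) applies.

Now assume that $\C_J$ covers $\C_W$ and that $W\neq I$. Let $C\in J\setminus W$ and fix $c\in C$. Choose $A_0\in W$ of infinite width, and an injection $\lambda:X\to\omega$ with $w_{A_0}(\lambda(x))\geq\|x\|$ for all $x$. Define
\[
 g(x,y)=\begin{cases}(i,\ell(x))&\text{if }y=(i,\lambda(x)),\\ o&\text{if }\ell(y)\neq\lambda(x).\end{cases}
\]
Then $g\in\C_J$, so $g$ is controlled over $W$ by some $h_1,\dots,h_k:X^2\to C$.

For $x\in X$, pick an infinite subset $Y_x$ of line $\lambda(x)$ on which each $h_j(x,\cdot)$ is constant or injective. Let $h_j'(x)$ be the constant value in the first case, and $c$ in the second. For $n\in\omega$, pick an infinite subset $Z_n$ of line $n$ on which each $h'_j$ is constant or injective, and define $h''_j(n)$ from it in the same way. We show that the maps $h''_j:\omega\to C$ are as required. So let all $h''_j[T]$ be in $W$, and let $B\in J$ with $\ell[B]\subseteq T$.

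Going through the $n\in T$ in increasing order, choose first $x_n\in Z_n$ with $\|x_n\|\geq w_B(n)$, and then, one at a time, $w_B(n)$ distinct points $y\in Y_{x_n}$. Let $S$ be the set of all resulting pairs $(x_n,y)$. Call the value $h'_j(x_n)$ \emph{fresh} if $h'_j$ is injective on $Z_n$, and call $h_j(x_n,y)$ fresh if $h_j(x_n,\cdot)$ is injective on $Y_{x_n}$. An injective map into $C$ has only finitely many values in each line, and each choice is preceded by only finitely many others. So we can arrange that for each $j$ the fresh values lie in pairwise distinct lines.

Every element of $h_j[S]$ is fresh or belongs to $h''_j[T]$. Since $I\subseteq W$, it follows that $h_j[S]\in W$. The first projection of $S$ has width at most $1$, and the width function of the second is bounded by $w_{A_0}$. Therefore $g[S]\in W$. But $w_{g[S]}=w_B$, so $B\in W$. Thus $T$ is full.
\end{proof}

By a \emph{submeasure} we mean a monotone, subadditive $\varphi:\Pow(X)\to[0,\infty]$ which vanishes on $\emptyset$, is finite on finite sets, and is lower semicontinuous, i.e., $\varphi(A)$ is the supremum of its values on the finite subsets of $A$. Put
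\[
 \Fin(\varphi)=\{A:\varphi(A)<\infty\},\qquad
 \Exh(\varphi)=\Bigl\{A:\inf_{E\text{ finite}}\varphi(A\setminus E)=0\Bigr\}.
\]
Every $F_\sigma$ ideal equals $\Fin(\varphi)$ for some submeasure $\varphi$ (Mazur \cite{Maz}). Every $F_\sigma$ P-ideal equals $\Fin(\varphi)=\Exh(\varphi)$ for some submeasure $\varphi$ (Solecki \cite{Sol}).

\begin{proof}[Proof of Theorem~\ref{thm.J}(3)]
By Lemma~\ref{lem.thin}, the second alternative yields an infinite full set $T$. If $W=\Fin(\varphi)$, then every line has infinite submeasure. Choosing for each $n\in T$ a finite subset of line $n$ of submeasure at least $n$, we obtain a set which contradicts fullness.

For the example, let $P_i=[2^i,2^{i+1})$, $d_i(T)=2^{-i}|T\cap P_i|$ and $d(T)=\limsup_i d_i(T)$. Then
\[
 W=\Bigl\{A\in J:\lim_{s\to\infty}d(\{n:w_A(n)>s\})=0\Bigr\}
\]
is a Borel width ideal different from $I$ and $J$, and every $T$ with $d(T)=0$ is full. Let $C\in J\setminus W$. There are $\varepsilon>0$ and $i_1<i_2<\cdots$ with $d_{i_r}(\{n:w_C(n)\geq r\})\geq\varepsilon$. Let $Q_r$ consist of $r$ points of $C$ from each line $n\in P_{i_r}$ with $w_C(n)\geq r$. For $A\in W$ and all $s$,
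\[
 \frac{|A\cap Q_r|}{|Q_r|}\leq\frac sr+\frac1\varepsilon\, d_{i_r}(\{n:w_A(n)>s\}),
\]
so the left side tends to $0$ as $r\to\infty$. Choose $r(i)\to\infty$ with $|Q_{r(i)}|\leq2^i$ for large $i$. For those $i$, let $h:\omega\to C$ map $P_i$ to $Q_{r(i)}$ with fibres of size at most $2^{i+1}/|Q_{r(i)}|$. Then $d(h\inv[A])=0$ for all $A\in W$. So the single map $h$ is as required.
\end{proof}

\subsection*{Part 3: Ideal clones without upper covers}

\begin{defn}
A set $A\notin K$ is \emph{fine} iff there are weights $\mu:A\to[0,\infty)$ such that $\{x:\mu(x)\geq\varepsilon\}$ is finite for every $\varepsilon>0$, and every subset of $A$ of finite total weight belongs to $K$.
\end{defn}

\begin{lem}\label{lem.fine}
Let $K=\Fin(\varphi)$ for a submeasure $\varphi$. Every fine set $A$ has a subset $C\notin K$ which does not control $A$.
\end{lem}

For a single controlling map this is a statement about the Kat\v etov order, whose behaviour on summable ideals was studied in \cite{GM}. We first derive Theorem~\ref{thm.none} from the lemma.

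\begin{proof}[Proof of Theorem~\ref{thm.none}]
Suppose that $K=\Fin(\varphi)$ and that every $D\notin K$ controls a fine set $A$. With $C$ as in Lemma~\ref{lem.fine},
\[
 \C_K\subsetneq\C_K[C]\subsetneq\C_K[A]\subseteq\C_K[D].
\]
So $\C_K$ has no upper cover, by Theorem~\ref{thm.covers}(1). For the summable ideal this is already the whole proof, since every set outside it is fine.

(1) If $K$ is generated by the finite sets and one further set, then every $C\notin K$ controls $X$ by Fact~\ref{fact.basic}(2). Hence $\C_K[C]=\Op$ for all such $C$, and $\C_K$ is precomplete.

Otherwise, write $K=\Fin(\varphi)=\Exh(\varphi)$ and $X_\varepsilon=\{x:\varphi(\{x\})<\varepsilon\}$. No infinite subset of $X\setminus X_\varepsilon$ is in $K$. Let $D\notin K$. If $D\cap X_\varepsilon\notin K$ for all $\varepsilon>0$, choose finite $A_j\subseteq D\cap X_{1/j}$ with $\varphi(A_j)\geq j$. Their union is a fine subset of $D$, with weights $\mu(x)=\varphi(\{x\})$. This applies in particular to $D=X$, because $X_\varepsilon\in K$ would imply that $X_\varepsilon$ and the finite sets generate $K$. So a fine set exists. In the remaining case some $D\setminus X_\varepsilon$ is infinite, and $D$ controls every set. In both cases $D$ controls a fine set.

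(2) The case $W=I$ is part of Theorem~\ref{thm.J}, so let $W\neq I$. We may assume $F_1\geq1$ and $F_{r+1}\geq2F_r$. With $F_0=0$ and $\min\emptyset=\infty$, the function $\varphi(A)=\min\{r:w_A\leq F_r\}$ is a submeasure, and $W=\Fin(\varphi)$.

If $A\in J\setminus W$ and some $F_r$ tends to infinity along $\ell[A]$, then $A$ is fine. Indeed, take $\mu(x)=1/F_r(\ell(x))$; a set $B\subseteq A$ of finite weight satisfies $w_B(n)\leq F_r(n)$ for almost all $n$. Such a set $A$ exists: as $W\neq I$, some $F_r$ tends to infinity along an infinite set $T$, and we take $F_n(n)+1$ points from each line $n\in T$.

Now let $D\notin W$. If $D\notin J$, then $D$ controls every set by Fact~\ref{fact.basic}(2). If $D\in J$, choose $n_1<n_2<\cdots$ with $w_D(n_j)>F_j(n_j)$. The part of $D$ in any infinitely many of these lines is outside $W$. So if some $F_r$ is unbounded on $\{n_1,n_2,\dots\}$, then $D$ has a fine subset.

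Otherwise, the part $D'$ of $D$ in the lines $n_j$ has infinite width, while its subsets in $W$ have finite width. Given $A\in J$, let $h:A\to D'$ map the part of $A$ in each line injectively into a single line. If $h[S]\in W$, then $h[S]$, and hence $S$, has finite width. So $D$ controls every member of $J$, and in particular a fine set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.fine}]
Every cofinite subset of $A$ has infinite submeasure. So we can choose finite subsets $C_1,P_1,C_2,P_2,\dots$ of $A$, in this order, such that with $E_j=C_1\cup\dots\cup C_j$:
\begin{itemize}
\item $\varphi(C_j)\geq j$;
\item $\varphi(P_j)\geq j\,(|E_j|+1)^j$;
\item $\mu(x)\leq 2^{-j}/|P_j|$ whenever $x\in C_{j'}$ and $j'>j$.
\end{itemize}
Then $C=\bigcup_jC_j\notin K$. Let $h_1,\dots,h_k:A\to C$ be any maps, and let $j\geq k$. Colour $x\in P_j$ by the $k$-tuple whose $i$-th entry is $h_i(x)$ if $h_i(x)\in E_j$, and a dummy symbol otherwise. There are at most $(|E_j|+1)^j$ colours, so some colour class $Q_j$ has $\varphi(Q_j)\geq j$. For each $i$, either $h_i$ is constant on $Q_j$, or it maps $Q_j$ into $C\setminus E_j$. In the latter case $h_i[Q_j]$ has weight at most $2^{-j}$.

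Every sequence of points of $A$ has a subsequence which is constant or has summable weights. Hence, thinning out once for each $i$, we find an infinite set $M$ of indices such that for $Q=\bigcup_{j\in M}Q_j$ all $h_i[Q]$ have finite weight. These sets belong to $K$, whereas $\varphi(Q)=\infty$. So the $h_i$ do not control $A$.
\end{proof}

The third problem also fails in a second way: an upper cover may exist without being an ideal clone.

\begin{ex}
Let $W$ consist of the $A\in J$ for which $w_A$ is bounded on the odd numbers. By the last paragraph of the proof of Theorem~\ref{thm.none}, each $C\in J\setminus W$ controls all members of $J$. By Lemma~\ref{lem.thin} it controls no other sets. The sets outside $J$ control every set. So $\C_W[C]$ is independent of $C\in J\setminus W$ and is the unique upper cover of $\C_W$.

If it were an ideal clone, its ideal would consist of the sets controlled by $C$, so it would be $\C_J$. By Theorem~\ref{thm.J}(2) and Lemma~\ref{lem.thin}, some infinite set of odd numbers would then be full, which is false.
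\end{ex}

\subsection*{Part 4: Intervals consisting of ideal clones}

\begin{proof}[Proof of Theorem~\ref{thm.intervals}(1)]
Let $\C_M$ lie in the interval. The clones $\C_K[C]$ with $\emptyset\neq C\in M$ form a directed family of subclones of $\C_M$. Their union lies in the interval, so it is some $\C_{M'}$, and Fact~\ref{fact.basic}(1) gives $M'=M$. Thus every clone in the interval is a directed union of clones $\C_K[C]$.

Let $\E,\D_1,\D_2$ be in the interval and $g\in\E\cap(\D_1\vee\D_2)$. Then there are $C,C_1,C_2$ with $\C_K[C]\subseteq\E$ and $\C_K[C_i]\subseteq\D_i$ such that both $C$ and $C_1\cup C_2$ control $g$. Splitting maps as in the proof of Lemma~\ref{lem.control}(d), we see that $g$ is controlled by a tuple $h^1$ of maps into $C_1$ together with a tuple $h^2$ of maps into $C_2$.

Put $g'(u,v)=g(u)$ if $v=h^2(u)$, and $g'(u,v)=o$ otherwise. Then $g'$ is controlled by $C$, because $g$ is, and it is also controlled by the maps $(u,v)\mapsto h^1(u)$. Hence $g'\in\E\cap\D_1$. Since $g(u)=g'(u,h^2(u))$, we have shown that
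\[
 \E\cap(\D_1\vee\D_2)\subseteq(\E\cap\D_1)\vee\D_2 .
\]
Applying this inequality a second time, to $\E$, $\D_2$ and $\E\cap\D_1$, gives the distributive law.
\end{proof}

For (2) we need suitable ultrafilters. The image of an ultrafilter $p$ under a map $s$ is $s(p)=\{Y:s\inv[Y]\in p\}$. The \emph{Rudin--Keisler order} is defined by $q\leq p$ iff $q=s(p)$ for some $s$. A \emph{weak P-point} is a nonprincipal ultrafilter which is not in the closure of any countable set of other nonprincipal ultrafilters. We use the theorem of Simon \cite{Sim} that on a countably infinite set there are $2^{2^{\aleph_0}}$ pairwise Rudin--Keisler incomparable weak P-points.

For an ideal $M$, a set $D\notin M$ and a map $s:D\to X$, consider the proper filter
\[
 \Phi(M,D,s)=\{Y\subseteq X: D\setminus s\inv[Y]\in M\}.
\]
Call an ultrafilter \emph{forbidden} iff it is of the form $\Phi(L,D,s)$, where $L$ is the given ideal. The idea of avoiding continuum many ultrafilters, and the shrinking argument in Lemma~\ref{lem.types}(b) below, are adapted from the construction of lower covers in \cite{BGHP}.

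\begin{lem}\label{lem.ultra}
There are nonprincipal ultrafilters $p_a$ on $X$, for $a\in P$, none of them forbidden, such that $p_b\leq p_a$ iff $b\leq a$.
\end{lem}
\begin{proof}
At most $2^{\aleph_0}$ ultrafilters are forbidden, and images of forbidden ultrafilters are forbidden. Choose pairwise incomparable weak P-points $q_a$, $a\in P$, which are not forbidden. We move ultrafilters between countable sets along bijections without mention.

Given an ultrafilter $r$ on $\omega$ and ultrafilters $r_n$ on disjoint countable sets $N_n$, their \emph{sum} consists of the $Y\subseteq\bigcup_nN_n$ with $\{n:Y\cap N_n\in r_n\}\in r$. The product $r\otimes r'$ is the sum in which all $r_n$ are copies of $r'$. If a weak P-point $q$ is the image of the sum under a map $s$, then $q\leq r$ or $q\leq r_n$ for some $n$. Indeed, $q$ is the $r$-limit of the $s(r_n)$. If $r$-almost all of these are principal, then $q\leq r$. Otherwise $q$ is in the closure of the nonprincipal ones, and so equals one of them.

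Define $p_a$ by recursion on $P$. If $a$ is minimal, let $p_a=q_a$. Otherwise list the elements below $a$ as $b_0,b_1,\dots$, with repetitions allowed, and let $p_a$ be the sum along $q_a$ of the products $p_{b_0}\otimes\dots\otimes p_{b_n}$. Projections show that $q_a\leq p_a$ and that $p_b\leq p_a$ for $b<a$. In particular $p_a$ is nonprincipal and not forbidden. By the preceding paragraph and induction, $q_b\leq p_a$ implies $b\leq a$. Hence so does $p_b\leq p_a$.
\end{proof}

Split an infinite member of $L$ into infinite sets $E_a$, $a\in P$. Replacing the $p_a$ by isomorphic copies, we may assume $E_a\in p_a$. For an up-set $U\subseteq P$ put
\[
 K_U=\{D\in L: D\notin p_a\text{ for all }a\in P\setminus U\},\qquad K=K_\emptyset .
\]
These are ideals in our sense, and $K_P=L$. For $C\in L$, let $\tau(C)$ be the up-set generated by $\{a:C\in p_a\}$. Then $\tau$ preserves finite unions, $C\in K_U$ iff $\tau(C)\subseteq U$, and $\tau(\bigcup_{a\in U}E_a)=U$. By the assumption on $P$, every up-set is generated by its finitely many minimal elements.

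\begin{lem}\label{lem.types}
Let $\emptyset\neq C\in L$ and $U=\tau(C)$. Over $K$, the following hold.
\begin{itemize}
\item[(a)] $C$ controls every set in $K_U$, and every operation which maps powers of sets in $K$ to sets in $K_U$.
\item[(b)] $C$ controls no set outside $K_U$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For each $a\in U$ choose $b(a)\leq a$ with $C\in p_{b(a)}$. Since the $E_a$ are disjoint, there is a single map $s:X\to C$ with $s(p_a)=p_{b(a)}$ for all $a\in U$. A set $S\in K_U\setminus K$ belongs to $p_a$ for some $a\in U$, so $s[S]\in p_{b(a)}$ and $s[S]\notin K$. Hence $s$ controls the sets in question, and $s\circ g$ controls each operation $g$ in question.

(b) If $U=\emptyset$, then $C\in K$ and the claim is clear. Otherwise let $B$ be the finite set of minimal elements of $U$, and $C'=\bigcup_{b\in B}E_b$. By (a), $C'$ controls $C$, so it suffices to prove the claim for $C'$. Let $D\notin K_U$ and $h_1,\dots,h_k:D\to C'$. If $D\notin L$, put $M=L$. If $D\in L$, pick $a\notin U$ with $D\in p_a$, and let $M$ be the prime ideal dual to $p_a$. In both cases $K\subseteq M$ and $D\notin M$.

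Let $D'\subseteq D$ with $D'\notin M$, let $b\in B$, and let $h$ be the restriction of some $h_j$ to $D'$. Then $\Phi(M,D',h)\neq p_b$. In the first case this is because $p_b$ is not forbidden. In the second, the filter is an image of $p_a$, and $b\not\leq a$. As $p_b$ is maximal, some $Y\in p_b$ is not in the filter. So $D''=D'\setminus h\inv[Y]$ is outside $M$, and $h_j[D'']\notin p_b$.

Shrinking $D$ in this way for each of the finitely many pairs $(j,b)$, we reach a set $D^*\notin M$ with $h_j[D^*]\notin p_b$ for all $j$ and all $b\in B$. Being subsets of $C'$, the sets $h_j[D^*]$ lie in $K$, whereas $D^*$ does not. So the $h_j$ do not control $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intervals}(2)]
By Lemma~\ref{lem.types}(b), each $K_U$ satisfies the hypothesis of Lemma~\ref{lem.invariant}. Together with Lemma~\ref{lem.types}(a), this yields
\[
 \C_K[C]=\C_{K_{\tau(C)}}\qquad\text{for all nonempty }C\in L.
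\]
Taking $C=\{o\}\cup\bigcup_{a\in U}E_a$, we see that $U\mapsto\C_{K_U}$ is a monotone map into $[\C_K,\C_L]$. It is an order embedding, since $\C_{K_U}\subseteq\C_{K_{U'}}$ implies $K_U\subseteq K_{U'}$ and hence $U\subseteq U'$.

Finally, let $\D$ be any clone in the interval. Let $U$ be the union of the up-sets $\tau(f[A^m])$, where $f\in\D$ and $\emptyset\neq A\in K$. As $U$ is finitely generated, $U=\tau(C)$ for a nonempty finite union $C$ of such sets $f[A^m]$. Lemma~\ref{lem.control}(d) and (e) give $\C_K[C]\subseteq\D$, and Lemma~\ref{lem.types}(a) gives the reverse inclusion. So $\D=\C_{K_U}$.

The last sentence of the theorem follows because every finite distributive lattice is the lattice of up-sets of a finite partial order; for the one-element lattice take $K=L$.
\end{proof}

\end{document}
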